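\documentclass[11pt,reqno,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks,hypertexnames=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\MM}{\widetilde{\mathfrak M}}
\DeclareMathOperator{\Lip}{Lip}
\numberwithin{equation}{section}

\title[A barrier proof of nonlinear selection]{A barrier proof of nonlinear selection in vanishing discount problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ni and Zavidovique on the limit of the solutions of $G(x,Du_\lambda,\lambda u_\lambda)=c_0$, under their hypotheses. One application of the Hahn--Banach theorem turns the inequalities against Mather measures into an explicit subsolution of the discounted equation. The comparison principle then gives both convergence and the selection formula. The proof uses no calibrated curves, no stopping times and no limits of measures. For the linear discount, a variant of the barrier proves convergence without any measures.
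\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a closed connected Riemannian manifold. If $H\in C(T^*M)$ is convex and superlinear in the momentum, there is exactly one constant $c_0$ such that
\begin{equation}\label{critical}\tag{HJ$_0$}
H(x,Du)=c_0\qquad\text{in }M
\end{equation}
has a viscosity solution. Lions, Papanicolaou and Varadhan \cite{LPV} obtained such solutions from a discounted equation, by passing to a subsequence. Davini, Fathi, Iturriaga and Zavidovique \cite{DFIZ} showed that the solutions of
\[
\lambda u_\lambda+H(x,Du_\lambda)=c_0
\]
converge as $\lambda\to0^+$, and that the limit is maximal among the critical subsolutions with nonpositive integral against all projected Mather measures. Other proofs, which cover second-order equations, rely on the adjoint method \cite{MT} or on duality \cite{IMT}.

Discount terms that are nonlinear, or that vanish on part of $M$, were treated in \cite{CCIZ,WYZ,Zav,CFZZ} under first-order nondegeneracy conditions. These conditions exclude $\lambda u_\lambda^3+H(x,Du_\lambda)=c_0$. Answering a question of Xue, Ni and Zavidovique \cite{NZ} recently proved a selection theorem for discount terms of any order $q>0$. Their argument also shortens the proof of \cite{DFIZ}, and it is the only proof of their theorem that we know of. The purpose of this paper is to give a simpler one.

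The setting is that of \cite{NZ}. Given $G\in C(T^*M\times\R)$, put $H:=G(\cdot,\cdot,0)$ and
\[
L_G(x,v,r):=\sup_{p\in T_x^*M}\{p(v)-G(x,p,r)\},\qquad L_0:=L_G(\cdot,\cdot,0).
\]
Let $\MM$ be the set of Mather measures of $L_0$ (see Section~\ref{prelim}), and let $f_q(r):=\operatorname{sgn}(r)|r|^q$. We consider
\begin{equation}\label{discount}\tag{E$_\lambda$}
G\bigl(x,Du_\lambda(x),\lambda u_\lambda(x)\bigr)=c_0\qquad\text{in }M,
\end{equation}
with the following hypotheses.
\begin{itemize}
\item[(G1)] $G$ is convex in $p$, and superlinear in $p$ uniformly for $x\in M$ and $r$ in bounded sets.
\item[(G2)] $G$ is strictly increasing in $r$.
\item[(G3)] There are $q>0$ and a nonnegative $a\in C(TM)$ with the following property. Each compact $K\subset TM$ admits a nondecreasing $\omega_K:[0,\infty)\to[0,\infty)$, with $\omega_K(0^+)=0$, such that
\[
\bigl|L_G(x,v,r)-L_0(x,v)+a(x,v)f_q(r)\bigr|\le|r|^q\omega_K(|r|)\qquad\text{on }K\times\R.
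\]
\item[(G4)] $\int_{TM}a\,d\widetilde\mu>0$ for all $\widetilde\mu\in\MM$.
\end{itemize}
Solutions, subsolutions and supersolutions are always continuous and meant in the viscosity sense. Those of \eqref{critical} are called critical.

\begin{theorem}[Ni--Zavidovique \cite{NZ}]\label{main}
Under (G1)--(G4), equation \eqref{discount} has exactly one solution $u_\lambda$ for each $\lambda>0$. Let
\[
\mathcal S:=\left\{w\text{ critical subsolution}:\ \int_{TM}a(x,v)f_q(w(x))\,d\widetilde\mu\le0\ \ \forall\widetilde\mu\in\MM\right\}.
\]
Then $u_0:=\sup_{w\in\mathcal S}w$ solves \eqref{critical}, and $u_\lambda\to u_0$ uniformly as $\lambda\to0^+$.
\end{theorem}

\begin{corollary}[\cite{NZ}]\label{power}
Let $H\in C(T^*M)$ be convex and superlinear in $p$, let $b\in C(M)$ be positive, and let $q>0$. The solutions of $\lambda b(x)f_q(u_\lambda)+H(x,Du_\lambda)=c_0$ converge uniformly, as $\lambda\to0^+$, to the largest critical subsolution $w$ such that $\int_{TM}b(x)f_q(w(x))\,d\widetilde\mu\le0$ for all $\widetilde\mu\in\MM$.
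\end{corollary}

\begin{proof}
This equation is (E$_{\lambda^{1/q}}$) for $G=H+bf_q(r)$, which satisfies (G1)--(G4) with $a=b$.
\end{proof}

The compactness of $(u_\lambda)$, and the fact that its accumulation points lie in $\mathcal S$, are the easy part of the theorem. We prove them as in \cite{DFIZ,NZ}. The difficulty is to show that an accumulation point lies above every $w\in\mathcal S$. In \cite{NZ} this is done by contradiction. One takes backward calibrated curves of $u_\lambda$, bounds their speeds, and stops them when $w-u_\lambda$ falls to a given level, with a separate choice of time if it never does. One then shows that the stopping times diverge and that the time averages accumulate on Mather measures.

We replace all of these steps by a barrier. For $\delta>0$, a separation argument gives a number $N\ge0$ and a function $\phi\in C^1(M)$, both independent of $\lambda$, such that
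\[
(1-N\lambda^q)(w-\delta)+\lambda^q\phi
\]
is a subsolution of \eqref{discount} for small $\lambda$. This function lies below $u_\lambda$ and tends to $w-\delta$, which is all that is needed.

\begin{remark}
The ingredients have precedents. Convex duality is a known source of Mather measures \cite{Gomes}. It was brought to the vanishing discount problem by Ishii, Mitake and Tran \cite{IMT}, who use it to represent $u_\lambda$ by measures depending on $\lambda$ and on a point, and then pass to the limit in these measures. Here it is applied only to the critical problem. The closest statement to our Lemma~\ref{separation} that we know of is due to Ni and Yan \cite[Proposition~1.2 and Section~3]{NY}. In a study of Lyapunov stability, they differentiate the critical value to show that a sign condition on Mather measures amounts to the existence of a strict subsolution for a perturbed Hamiltonian. Taking a convex combination with a strict subsolution is a device of Ishii \cite{IshiiEik}, and adding a small corrector is in the spirit of Evans' perturbed test functions \cite{Evans}. Our contribution is the barrier above and its use in the selection problem.
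\end{remark}

\par\medskip
\noindent\textbf{Organization of the paper.} The standard facts that we use are listed in Section~\ref{prelim}, and the whole proof of Theorem~\ref{main} is in Section~\ref{sec:main-proof}. The remaining parts are complements. Section~\ref{example-section} shows on an example why the constant $N$ is needed, and Appendix~\ref{app:linear} proves convergence for the linear discount without measures.

\section{Preliminaries}\label{prelim}

A Borel probability measure $\widetilde\mu$ on $TM$ is \emph{closed} if $\|v\|_x$ is $\widetilde\mu$-integrable and $\int_{TM}D\phi(x)[v]\,d\widetilde\mu=0$ for all $\phi\in C^1(M)$. The set $\MM$ of \emph{Mather measures} consists of the closed measures with $\int_{TM}(L_0+c_0)\,d\widetilde\mu=0$.

Let $F\in C(T^*M)$ be convex and uniformly coercive in $p$, and let $c\in\R$. Besides Perron's method \cite{IshiiPerron} and the stability of viscosity solutions, we use four classical facts. For the first three, see \cite{DFIZ} and \cite[Section~2]{CFZZ}. The fourth is \cite[Theorem~3.2]{CCIZ}.
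\begin{itemize}
\item[(P1)] A function $w$ is a subsolution of $F(x,Dw)=c$ exactly when it is Lipschitz and $F(x,Dw(x))\le c$ almost everywhere. In that case $\Lip(w)\le\sup\{\|p\|_x:F(x,p)\le c\}$.
\item[(P2)] If $F$ is superlinear, its Lagrangian $L_F$ is continuous. If moreover $F(x,Dw)=c$ has a subsolution, then $\int_{TM}(L_F+c)\,d\widetilde\mu\ge0$ for every closed $\widetilde\mu$.
\item[(P3)] One compact subset of $TM$ contains the supports of all the measures in $\MM$.
\item[(P4)] Let $\Phi\in C(T^*M\times\R)$ be strictly increasing in its last variable. If $\Phi(x,Du,u)=0$ has a Lipschitz solution, then each subsolution lies below each supersolution.
\end{itemize}
By definition, $w$ is a subsolution of \eqref{discount} exactly when it is a subsolution of $F(x,Dw)=c_0$ for $F(x,p):=G(x,p,\lambda w(x))$. We apply (P1) and (P2) to \eqref{discount} in this way.

\section{Proof of Theorem~\ref{main}}\label{sec:main-proof}

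\subsection{Compactness}\label{sec:compact}

Let $\bar u$ be a critical solution and put $C_0:=2\|\bar u\|_\infty$. By (G2), $\bar u-\|\bar u\|_\infty$ is a subsolution and $\bar u+\|\bar u\|_\infty$ is a supersolution of \eqref{discount}. The subsolutions lying between them satisfy $G(x,Dw,-\lambda C_0)\le c_0$, so they are equi-Lipschitz by (P1). Perron's method therefore gives a Lipschitz solution $u_\lambda$ with $\|u_\lambda\|_\infty\le C_0$. By (P4), it is the only solution, and it lies above every subsolution.

By (G2) and (P1), the number $\ell:=\sup\{\|p\|_x:G(x,p,-C_0)\le c_0\}$ is a Lipschitz constant for all $u_\lambda$ with $\lambda\le1$, and for all critical subsolutions. Hence $(u_\lambda)_{\lambda\le1}$ is relatively compact in $C(M)$. By stability, its accumulation points as $\lambda\to0^+$ are critical solutions.

We fix $K:=\{(x,v):\|v\|_x\le R\}$, with $R$ so large that $K$ supports all Mather measures and
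\begin{equation}\label{fenchel}
G(x,p,r)=\max_{\|v\|_x\le R}\{p(v)-L_G(x,v,r)\}\qquad\text{whenever }\|p\|_x\le\ell+1,\ |r|\le1.
\end{equation}
This is possible by (P3) and convexity. Indeed, Fenchel's inequality is an equality when $v$ is a subgradient of $G(x,\cdot,r)$ at $p$, and such a $v$ has norm at most $2\max\{|G(x,p',r')|:x\in M,\ \|p'\|_x\le\ell+2,\ |r'|\le1\}$.

Since $f_q$ is continuous and $f_q(\lambda s)=\lambda^qf_q(s)$, (G3) has the following consequence. If $\psi_\lambda\to\psi$ in $C(M)$ as $\lambda\to0^+$, possibly along a sequence, then
\begin{equation}\label{expansion}
L_G(x,v,\lambda\psi_\lambda(x))=L_0(x,v)-\lambda^qa(x,v)f_q(\psi(x))+o(\lambda^q)\qquad\text{uniformly on }K.
\end{equation}

\subsection{Mather measures}

\begin{lemma}\label{constraints}
Every accumulation point $u_*$ of $u_\lambda$ as $\lambda\to0^+$ belongs to $\mathcal S$.
\end{lemma}

\begin{proof}
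Let $\widetilde\mu\in\MM$. Along a sequence for which $u_\lambda\to u_*$, (P2) and \eqref{expansion} give
\[
0\le\int_{K}\bigl[L_G(x,v,\lambda u_\lambda(x))+c_0\bigr]\,d\widetilde\mu=-\lambda^q\int_{K}a\,f_q(u_*)\,d\widetilde\mu+o(\lambda^q).
\]
Divide by $\lambda^q$ and pass to the limit.
\end{proof}

\begin{lemma}\label{separation}
Let $g\in C(K)$ satisfy $\int_Kg\,d\widetilde\mu<0$ for all $\widetilde\mu\in\MM$. Then there are $N\ge0$ and $\phi\in C^1(M)$ such that
\[
g(x,v)<N\bigl(L_0(x,v)+c_0\bigr)-D\phi(x)[v]\qquad\text{on }K.
\]
\end{lemma}

\begin{proof}
Otherwise the convex cone $\mathcal C:=\{N(L_0+c_0)-D\phi[v]:N\ge0,\ \phi\in C^1(M)\}\subset C(K)$ does not meet the open convex set $\{h\in C(K):h>g\}$. By the Hahn--Banach and Riesz theorems, there is a nonzero signed measure $\widetilde\nu$ on $K$ with $\int k\,d\widetilde\nu\le\int h\,d\widetilde\nu$ for all $k\in\mathcal C$ and $h>g$. Any nonnegative function can be added to $h$, so $\widetilde\nu\ge0$, and we normalize it to be a probability measure. Letting $h\downarrow g$ and using that $\mathcal C$ is a cone, we get
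\[
\int_Kk\,d\widetilde\nu\le0\le\int_Kg\,d\widetilde\nu\qquad\text{for all }k\in\mathcal C.
\]
The choices $k=\pm D\phi[v]$ show that $\widetilde\nu$ is closed. The choice $k=L_0+c_0$ and (P2) then show that $\widetilde\nu\in\MM$. This contradicts the hypothesis on $g$.
\end{proof}

\subsection{Convergence}

Let $w\in\mathcal S$ and $\delta>0$, and put $\psi:=w-\delta$. Since $f_q(\psi)<f_q(w)$ everywhere and $a\ge0$, (G4) gives
\[
\int_Ka\,f_q(\psi)\,d\widetilde\mu<\int_Ka\,f_q(w)\,d\widetilde\mu\le0\qquad\text{for all }\widetilde\mu\in\MM.
\]
By Lemma~\ref{separation} and the compactness of $K$, there are $N\ge0$, $\phi\in C^1(M)$ and $\eta>0$ with
\begin{equation}\label{corrector}
D\phi[v]\le N(L_0+c_0)-a\,f_q(\psi)-\eta\qquad\text{on }K.
\end{equation}
Define
\[
\psi_\lambda:=(1-N\lambda^q)\psi+\lambda^q\phi .
\]
Then $\psi_\lambda\to\psi$ uniformly. For small $\lambda$ we have $N\lambda^q\le1$, $\Lip(\psi_\lambda)\le\ell+1$ and $\lambda\|\psi_\lambda\|_\infty\le1$.

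As $\psi$ is a critical subsolution, for almost every $x$ we have $D\psi(x)[v]\le L_0(x,v)+c_0$ for all $v$. For such $x$ and for $\|v\|_x\le R$, \eqref{corrector} and \eqref{expansion} yield
\begin{align*}
D\psi_\lambda[v]&\le(1-N\lambda^q)(L_0+c_0)+\lambda^q\bigl[N(L_0+c_0)-a\,f_q(\psi)-\eta\bigr]\\
&=L_0+c_0-\lambda^qa\,f_q(\psi)-\eta\lambda^q\\
&=L_G(x,v,\lambda\psi_\lambda)+c_0-\eta\lambda^q+o(\lambda^q),
\end{align*}
where $o(\lambda^q)$ is uniform on $K$. By \eqref{fenchel}, for all small $\lambda$ we have $G(x,D\psi_\lambda,\lambda\psi_\lambda)\le c_0$ almost everywhere. So $\psi_\lambda$ is a subsolution of \eqref{discount} by (P1), and therefore $\psi_\lambda\le u_\lambda$.

It follows that every accumulation point $u_*$ of $u_\lambda$ as $\lambda\to0^+$ satisfies $w-\delta\le u_*$. Since $w\in\mathcal S$ and $\delta>0$ are arbitrary, and $u_*\in\mathcal S$ by Lemma~\ref{constraints}, we get $u_*=\sup_{w\in\mathcal S}w=u_0$. Thus $u_0$ is a critical solution and is the only accumulation point. By compactness, $u_\lambda\to u_0$ uniformly, and Theorem~\ref{main} is proved.\qed

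\section{An example}\label{example-section}

The factor $1-N\lambda^q$ is what distinguishes the barrier from a usual perturbed test function. The pendulum shows that it cannot be dropped. Take $M=\R/\mathbb Z$ and
\[
G(x,p,r)=r+\tfrac12p^2-2\sin^2(\pi x),\qquad L_0(x,v)=\tfrac12v^2+2\sin^2(\pi x).
\]
Here $q=1$, $a=1$, $c_0=0$, and the only Mather measure is the Dirac mass at $(0,0)$. The function $w(x):=\frac2\pi(1-|\cos\pi x|)$ is a critical solution and belongs to $\mathcal S$.

Since $w\le\frac2\pi\sin^2(\pi x)\le\frac1\pi L_0$, inequality \eqref{corrector} holds with $N=1/\pi$, $\phi=0$ and $\eta=\delta$. Even for $\delta=0$, the barrier $(1-\lambda/\pi)w$ is a subsolution of \eqref{discount} when $\lambda\le\pi$. As $w\ge0$ is a supersolution, we obtain
\[
(1-\lambda/\pi)\,w\le u_\lambda\le w\qquad\text{for }0<\lambda\le\pi.
\]

Suppose instead that $w-\delta+\lambda\phi$ is a subsolution, with $\phi\in C^1(M)$. Its one-sided derivatives at $x=1/2$ are $\pm2+\lambda\phi'(1/2)$, and one of them has modulus at least $2$. Letting $x\to1/2$ from that side in the subsolution inequality gives $2/\pi-\delta+\lambda\phi(1/2)\le0$. For fixed $\phi$ and $\delta<2/\pi$, this fails when $\lambda$ is small.

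\appendix
\section{The linear discount problem}\label{app:linear}

If one wants only convergence, and not the formula for the limit, then for the linear discount Lemma~\ref{separation} is unnecessary. A discounted solution $u_\varepsilon$ can serve as the corrector. This gives the following proof of the convergence theorem of \cite{DFIZ}, under its original hypotheses.

\begin{proposition}
Let $H\in C(T^*M)$ be convex and uniformly coercive in $p$, with critical value $c_0$, and let $u_\lambda$ be the solution of $\lambda u_\lambda+H(x,Du_\lambda)=c_0$. If $w$ is a critical subsolution and $w\le u_\varepsilon$, then $w\le u_\lambda$ for all $0<\lambda<\varepsilon$. Consequently, $u_\lambda$ converges uniformly to a critical solution as $\lambda\to0^+$.
\end{proposition}

\begin{proof}
The first two paragraphs of Section~\ref{sec:compact} use only coercivity, not superlinearity, so they apply here. Put $t:=\lambda/\varepsilon$ and $\psi:=(1-t)w+tu_\varepsilon$. Then $w\le\psi\le u_\varepsilon$, and by convexity
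\[
\lambda\psi+H(x,D\psi)\le\lambda u_\varepsilon+(1-t)c_0+t(c_0-\varepsilon u_\varepsilon)=c_0\qquad\text{almost everywhere}.
\]
By (P1) and (P4), $w\le\psi\le u_\lambda$.

Let $u_*$ and $u^*$ be accumulation points of $u_\lambda$ as $\lambda\to0^+$, and let $\delta>0$. The critical solution $u_*-\delta$ lies below some $u_\varepsilon$, hence below every $u_\lambda$ with $\lambda<\varepsilon$, hence below $u^*$. So $u_*\le u^*$, and by symmetry $u_*=u^*$.
\end{proof}

The same proof applies to $\lambda b(x)f(u_\lambda)+H(x,Du_\lambda)=c_0$, where $b\in C(M)$ is positive and $f$ is continuous and strictly increasing with $f(0)=0$. One only replaces $\lambda\psi\le\lambda u_\varepsilon$ by $\lambda bf(\psi)\le\lambda bf(u_\varepsilon)$. In particular, it gives the convergence for the cubic discount.

\begin{thebibliography}{99}

\bibitem{CCIZ} Q.~Chen, W.~Cheng, H.~Ishii and K.~Zhao, \emph{Vanishing contact structure problem and convergence of the viscosity solutions}, Comm. Partial Differential Equations \textbf{44} (2019), 801--836.

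\bibitem{CFZZ} Q.~Chen, A.~Fathi, M.~Zavidovique and J.~Zhang, \emph{Convergence of the solutions of the nonlinear discounted Hamilton--Jacobi equation: the central role of Mather measures}, J. Math. Pures Appl. \textbf{181} (2024), 22--57.

\bibitem{DFIZ} A.~Davini, A.~Fathi, R.~Iturriaga and M.~Zavidovique, \emph{Convergence of the solutions of the discounted Hamilton--Jacobi equation}, Invent. Math. \textbf{206} (2016), 29--55; see also arXiv:1408.6712.

\bibitem{Evans} L.~C. Evans, \emph{The perturbed test function method for viscosity solutions of nonlinear PDE}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{111} (1989), 359--375.

\bibitem{Gomes} D.~A. Gomes, \emph{A stochastic analogue of Aubry--Mather theory}, Nonlinearity \textbf{15} (2002), 581--603.

\bibitem{IshiiEik} H.~Ishii, \emph{A simple, direct proof of uniqueness for solutions of the Hamilton--Jacobi equations of eikonal type}, Proc. Amer. Math. Soc. \textbf{100} (1987), 247--251.

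\bibitem{IshiiPerron} H.~Ishii, \emph{Perron's method for Hamilton--Jacobi equations}, Duke Math. J. \textbf{55} (1987), 369--384.

\bibitem{IMT} H.~Ishii, H.~Mitake and H.~V. Tran, \emph{The vanishing discount problem and viscosity Mather measures. Part~1: the problem on a torus}, J. Math. Pures Appl. \textbf{108} (2017), 125--149.

\bibitem{LPV} P.-L. Lions, G.~Papanicolaou and S.~R.~S. Varadhan, \emph{Homogenization of Hamilton--Jacobi equations}, unpublished manuscript, 1987.

\bibitem{MT} H.~Mitake and H.~V. Tran, \emph{Selection problems for a discount degenerate viscous Hamilton--Jacobi equation}, Adv. Math. \textbf{306} (2017), 684--703.

\bibitem{NY} P.~Ni and J.~Yan, \emph{A PDE formulation of Lyapunov stability for contact-type Hamilton--Jacobi equations}, arXiv:2604.24329, 2026.

\bibitem{NZ} P.~Ni and M.~Zavidovique, \emph{Nonlinear selection in vanishing discount problems for Hamilton--Jacobi equations}, arXiv:2611.15399, 2026.

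\bibitem{WYZ} Y.~Wang, J.~Yan and J.~Zhang, \emph{Convergence of viscosity solutions of generalized contact Hamilton--Jacobi equations}, Arch. Ration. Mech. Anal. \textbf{241} (2021), 885--902.

\bibitem{Zav} M.~Zavidovique, \emph{Convergence of solutions for some degenerate discounted Hamilton--Jacobi equations}, Anal. PDE \textbf{15} (2022), 1287--1311.

\end{thebibliography}

\end{document}
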